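\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{\LARGE\bf Sharp transient bounds for serial consensus\\ with arbitrary gains and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serial consensus is a controller for vehicular formations whose closed loop is a cascade of two first-order consensus systems. Its worst-case transient is known to be bounded independently of the number of vehicles $N$ when the two graph Laplacians are proportional and distinct. This paper removes both hypotheses and determines the order of the transient. For proportional Laplacians we give an explicit bound that is strictly smaller than the known one, stays finite when the gains coincide, and is optimal up to an absolute factor for all gains and all $N$. For two arbitrary Laplacians, the errors grow by a factor of at most $8N-3$. The order improves to $\sqrt N$ for acyclic graphs and to $\sqrt{\ln N}$ for undirected graphs. All three orders are attained, even if the gains of the vehicles are kept within an arbitrarily small fixed tolerance of distinct nominal values. On a directed string, a relative tolerance $\eps$ gives a worst case of order exactly $1+\eps\sqrt N$. We also give two conditions under which unequal vehicles retain a bound independent of $N$, and we treat integrators of any order.
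\end{abstract}

\section{Introduction}\label{sec:intro}
Feedback that works well in a small network may fail in a large one. In formations controlled through local, relative measurements, such failures include the amplification of errors along a string \cite{Swaroop1996,Seiler2004,Middleton2010}, loss of coherence \cite{Bamieh2012}, and instability beyond a critical size \cite{Tegling2023}. It is therefore important to know how a performance guarantee depends on the number of vehicles, and which of its hypotheses are really needed.

We study these questions for the \emph{serial consensus} design of Hansson and Tegling \cite{HT2023,HT2024}. It controls $N$ double integrators so that the closed loop is
\begin{equation}\label{eq:serial}
\ddot x=-(L_1+L_2)\dot x-L_2L_1x,
\end{equation}
where $L_1$ and $L_2$ are graph Laplacians. The vehicles reach consensus whenever each graph contains a spanning tree. The main theorem of \cite{HT2024} concerns the transient of the relative positions $e_p=Lx$ and the velocity deviations $e_v$. If $L_1=p_1L$ and $L_2=p_2L$ with $p_1\ne p_2$, then
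\begin{equation}\label{eq:old}
\sup_{t\ge0}\left\|\bmat{e_p(t)\\e_v(t)}\right\|_\infty\le\alpha_\infty\left\|\bmat{e_p(0)\\e_v(0)}\right\|_\infty,\qquad
\alpha_\infty=\frac{p_1+p_2+2\max\{1,p_1p_2\}}{|p_1-p_2|},
\end{equation}
on every graph. A bound of this kind that does not depend on $N$ is called \emph{scalable performance}.

The result has been extended to higher-order integrators, again with distinct multiples of one Laplacian \cite{HT2024b}. Convergence to consensus is understood in much greater generality. It tolerates model errors of a size independent of $N$ on undirected graphs \cite{HT2023}, as well as nonlinear and time-varying subsystems \cite{HT2025}. For the transient, three questions remain. First, the constant in \eqref{eq:old} diverges as $p_2\to p_1$, and \cite{HT2024} gives no matching lower bound. Second, nothing is asserted when $L_1$ and $L_2$ are not proportional. Third, exact proportionality requires all vehicles to use exactly the same ratio of gains, so one would like \eqref{eq:old} to survive small tuning errors.

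In this paper we answer these questions. For proportional Laplacians with $p_1\ge p_2$, Theorem~\ref{thm:prop} replaces $\alpha_\infty$ by
\begin{equation}\label{eq:new}
\alpha_N=1+2\big(p_2+\max\{1,p_1p_2\}\big)s_N,\qquad s_N=\frac1{p_1}\sum_{j=0}^{N-2}\Big(\frac{p_2}{p_1}\Big)^j .
\end{equation}
This is smaller than $\alpha_\infty$ for every $N$, finite at $p_1=p_2$, and optimal up to an absolute factor. Theorem~\ref{thm:any} shows that the transient of \emph{any} serial consensus system is $O(\Gamma_N)$, where $\Gamma_N$ is given in Table~\ref{tab:rates}.

One might hope that scalable performance holds whenever the gains are close to two distinct nominal values. Theorem~\ref{thm:tol} shows that this is false: any fixed tolerance brings back the full order $\Gamma_N$. Scalable performance does survive on bidirectional strings (Theorem~\ref{thm:any}), and when the ratio of the gains has bounded variation along the graph (Theorem~\ref{thm:bv}). Theorem~\ref{thm:high} removes the two hypotheses from the higher-order result as well.

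\begin{table}[h]
\centering
\caption{Order of the worst-case transient for $N$ vehicles}\label{tab:rates}
\begin{tabular}{lcl}
\hline
Class of graphs & $\Gamma_N$ & Attained on\\ \hline
all directed graphs & $N$ & directed cycle\\
acyclic graphs & $\sqrt N$ & directed string\\
undirected graphs & $\sqrt{\ln N}$ & binary tree\\ \hline
\end{tabular}
\end{table}

Our upper bounds for general directed graphs use one outside result, the steepest increase property of phase-type distributions. It was proposed by O'Cinneide \cite{OCinneide1999} and proved by Yao \cite{Yao2002}; see also \cite{He2019}. To our knowledge it has not been applied to formation control before.

Section~\ref{sec:setup} defines the model and collects the tools. Section~\ref{sec:main} contains the theorems. Sections~\ref{sec:impl} and~\ref{sec:examples} discuss implementation and examples, and Section~\ref{sec:concl} lists what remains open. Two longer proofs are placed in the Appendix.

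\section{Problem Setup}\label{sec:setup}

\subsection{Definitions and network model}
A graph on $N\ge2$ nodes is given by weights $w_{ij}\ge0$, $i\neq j$, where $w_{ij}>0$ means that vehicle $i$ measures vehicle $j$. Its Laplacian acts as $[Lz]_i=\sum_jw_{ij}(z_i-z_j)$. A \emph{walk} is a sequence of nodes $i_0,i_1,\dots$ with $w_{i_l i_{l+1}}>0$. The graph is \emph{acyclic} if no walk visits a node twice, and \emph{undirected} if $L=L^T$. The \emph{directed string} has $[Lz]_1=0$ and $[Lz]_j=z_j-z_{j-1}$ for $j\ge2$. The \emph{directed cycle} has $[Lz]_j=z_j-z_{j-1}$ with indices modulo $N$.

We write $\|\cdot\|$ for the vector $\infty$-norm and the induced matrix norm. For $t\geq 0$ the matrix $e^{-Lt}$ is nonnegative with unit row sums, so $\|e^{-Lt}\|=1$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

None of our upper bounds requires connectivity. All our lower bounds use graphs that contain a spanning tree, so they concern stable formations.

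\subsection{Control structure and performance criterion}
We consider \eqref{eq:serial} after the desired offsets have been subtracted, as in \cite{HT2024}. The errors are $e_p=Lx$ and $e_v=\dot x-v_{\rm ref}\one$. Throughout, $L_1=P_1L$ for a diagonal matrix $P_1$ with positive diagonal entries. This allows every pair $L_1,L_2$, since one may take $L=L_1$.

\begin{definition}[Transient gain]
The transient gain $\alpha$ is the smallest constant such that every solution of \eqref{eq:serial} satisfies
\[
\sup_{t\ge0}\left\|\bmat{e_p(t)\\e_v(t)}\right\|\le\alpha\left\|\bmat{e_p(0)\\e_v(0)}\right\| .
\]
A family of formations has scalable performance if its transient gains are bounded.
\end{definition}

The same inequality then holds for complex solutions, as one sees by applying it to $\re(e^{\ii\theta}x)$ for all real $\theta$.

Put $E_k(t)=e^{-L_kt}$. For a matrix $B$ define
\[
G_B(t)=\frac{\dd}{\dd t}\int_0^tE_1(t-\tau)BE_2(\tau)\,\dd\tau,\qquad G=G_I,\qquad g=\sup_{t\ge0}\|G(t)\| .
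\]
Differentiating before and after the substitution $\tau\mapsto t-\tau$ gives
\begin{equation}\label{eq:two}
G_B(t)=BE_2(t)-\int_0^tE_1(t-\tau)L_1BE_2(\tau)\,\dd\tau
=E_1(t)B-\int_0^tE_1(t-\tau)BL_2E_2(\tau)\,\dd\tau .
\end{equation}

\begin{lemma}\label{lem:red}
With $y=L_1x$, the solution of \eqref{eq:serial} satisfies
\begin{equation}\label{eq:sol}
\bmat{y(t)\\e_v(t)}=\bmat{E_1+E_2-G&E_2-G\\G-E_1&G}\bmat{y(0)\\e_v(0)} .
\end{equation}
Consequently $1\le g\le\alpha\le\max\{1,\|P_1\|\}\max\{1,\|P_1^{-1}\|\}\,(2g+3)$.
\end{lemma}
\begin{proof}
The vector $\xi=e_v+y$ obeys $\dot\xi=-L_2\xi$, and $\dot y=-L_1y+L_1\xi$. Hence $\xi=E_2\xi(0)$ and, by \eqref{eq:two}, $y=E_1y(0)+(E_2-G)\xi(0)$. This is \eqref{eq:sol}. The upper bound follows from the triangle inequality and $y=P_1e_p$. For the lower bounds, take $x(0)=0$ and note that $G(0)=I$.
\end{proof}

\subsection{Sensitivity of first-order consensus}
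We will bound $g$ in terms of
\[
\kappa(L)=\sup_{t\ge0}\|tLe^{-Lt}\| ,
\]
which measures how strongly first-order consensus reacts to a relative change of its gain. The following known result says that a phase-type density of order $N$ cannot increase faster than $t^{N-1}$.

\begin{lemma}[Steepest increase \cite{OCinneide1999,Yao2002}]\label{lem:yao}
Let $T\in\mathbb R^{N\times N}$ have nonnegative off-diagonal entries and negative row sums, and let $\mu$ be a probability vector. Then $t^{1-N}\mu^Te^{Tt}(-T\one)$ is nonincreasing for $t>0$.
\end{lemma}

Let $\mathbf e_i$ be the $i$th unit vector. Take $\mu=\mathbf e_i$ and $T=-L-\delta\diag(\mathbf e_j+\delta\one)$, divide by $\delta$, and let $\delta\downarrow0$. We obtain, for every Laplacian $L$ and all $i,j$,
\begin{equation}\label{eq:steep}
t^{1-N}[e^{-Lt}]_{ij}\ \text{ is nonincreasing for }t>0 .
\end{equation}

\begin{lemma}\label{lem:kappa}
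Let $L$ be a Laplacian on $N$ nodes.
\begin{enumerate}[i)]
\item $\kappa(L)\le2(N-1)$.
\item If no walk has more than $d$ edges, then $\kappa(L)\le\sqrt d$.
\item If $L=P\tilde L$, with $P$ positive diagonal and $\tilde L$ undirected, then $\kappa(L)^2\le\frac12\ln(N\|P\|\|P^{-1}\|)$.
\item If, in addition, $\tilde L$ is the Laplacian of an undirected path, and its weights and the diagonal entries of $P$ lie in $[1/\Lambda,\Lambda]$, then $\kappa(L)\le4\Lambda^2$.
\end{enumerate}
\end{lemma}

We call a graph as in iv) a \emph{bidirectional string with parameter} $\Lambda$. Parts ii)--iv) use standard ideas for Markov semigroups. The order in iii) can also be derived from \cite{LP1995}, our entropy argument is close to that of \cite{BDKY2015}, and iv) belongs to the heat kernel theory of \cite{Nash1958,Delmotte1999}. Direct proofs are given in Appendix~\ref{app:kappa}.

\section{Main Results}\label{sec:main}

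\subsection{Proportional Laplacians}
We begin in the setting of \cite{HT2024}. The controller is then symmetric in $p_1$ and $p_2$, so we may order them.

\begin{theorem}\label{thm:prop}
Let $L_1=p_1L$ and $L_2=p_2L$ with $p_1\ge p_2>0$, and let $\alpha_N$ be as in \eqref{eq:new}.
\begin{enumerate}[i)]
\item For every Laplacian $L$ on $N$ nodes, $\alpha\le\alpha_N$.
\item For the directed cycle on $N$ nodes, $\alpha\ge\alpha_N/104$.
\item If $p_1>p_2$, then $\alpha_N=1+(\alpha_\infty-1)\big(1-(p_2/p_1)^{N-1}\big)<\alpha_\infty$. For the directed string, $\alpha\to\alpha_\infty$ as $N\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D(t)=\int_0^tLE_1(t-\tau)E_2(\tau)\,\dd\tau$. By \eqref{eq:two}, $G=E_2-p_1D=E_1-p_2D$. Thus $E_2-E_1=(p_1-p_2)D$, and \eqref{eq:sol} becomes the solution formula of \cite{HT2024},
\begin{equation}\label{eq:solprop}
\bmat{e_p(t)\\e_v(t)}=\bmat{E_2+p_2D&D\\-p_1p_2D&E_1-p_2D}\bmat{e_p(0)\\e_v(0)} .
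\end{equation}

i) It suffices to show that $\|D\|\le2s_N$. Suppose $p_1>p_2$ and put $\theta=(p_2/p_1)^{N-1}$. By \eqref{eq:steep}, $E_2\ge\theta E_1$ entrywise. Therefore
\[
E_2-E_1=(E_2-\theta E_1)-(1-\theta)E_1
\]
is a difference of two nonnegative matrices with row sums $1-\theta$. Hence $\|D\|\le2(1-\theta)/(p_1-p_2)=2s_N$. The case $p_1=p_2$ follows by continuity at each fixed $t$.

ii) The vector $\phi_j=e^{2\pi\ii j/N}$ is an eigenvector of $L$. Its eigenvalue $\lambda=1-e^{-2\pi\ii/N}$ satisfies
\begin{equation}\label{eq:angle}
|\lambda|/\re\lambda=1/\sin(\pi/N)\ge N/\pi .
\end{equation}
We have $D(t)\phi=d(t)\phi$, where
\[
d(t)=\lambda t\,e^{-p_2\lambda t}\int_0^1e^{-u(p_1-p_2)\lambda t}\,\dd u .
\]
Choose the largest $t$ with $p_2t\re\lambda\le1$ and $(p_1-p_2)|\lambda|t\le1$. The real part of the integral is then at least $(1-e^{-1})\cos1>1/3$. Moreover $|\lambda|t\ge s_N/\pi$, by \eqref{eq:angle} and the inequalities $s_N\le N/p_1$ and $(p_1-p_2)s_N\le1$. So $|d(t)|\ge s_N/(3e\pi)$.

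The initial errors $(e_p,e_v)=(0,\phi)$ and $(\phi,0)$ are both feasible, because $\lambda\neq0$. By \eqref{eq:solprop} they give $\alpha\ge\max\{1,p_1p_2\}\,s_N/(3e\pi)$. Since $p_2\le\sqrt{p_1p_2}\le\max\{1,p_1p_2\}$ and $\alpha\ge1$, we conclude that $\alpha_N\le(1+12e\pi)\alpha<104\,\alpha$.

iii) The identity follows by summing the geometric series. On the directed string, the last row of $E_k(t)$ is the distribution of $\max\{1,N-\Pi_k\}$, where $\Pi_k$ is a Poisson variable with mean $p_kt$. Put $r=p_2/p_1$ and $t=N/(2p_1)$, so that the means are $N/2$ and $rN/2$. Let $z_1=0$, let $z_j=1$ if $N-j<(1+r)N/4$, and let $z_j=-1$ otherwise. Then $z$ is in the range of $L$, so we may take $e_p(0)=e_v(0)=z$.

By Chebyshev's inequality, $[E_1z]_N\to-1$ and $[E_2z]_N\to1$, whence $[Dz]_N\to2/(p_1-p_2)$. By \eqref{eq:solprop},
\[
[e_p(t)]_N\to1+\frac{2(p_2+1)}{p_1-p_2},\qquad [e_v(t)]_N\to-1-\frac{2(p_2+p_1p_2)}{p_1-p_2}.
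\]
The larger of the two moduli is $\alpha_\infty$. Together with i), this proves the claim.
\end{proof}

\begin{rem}
By iii), $\alpha_\infty$ is the best constant that is independent of $N$. By i) and ii), it gives the right order of the worst case once $N$ exceeds $p_1/(p_1-p_2)$. Below that size the worst case depends linearly on $N$.
\end{rem}

\subsection{Arbitrary Laplacians}
The next result assumes no relation between the two graphs and no bound on the weights, except in part iv).

\begin{theorem}\label{thm:any}
Let $L_1$ and $L_2$ be any Laplacians on $N$ nodes, and let $L=L_1$. Then $\alpha\le5+2\kappa(L_1)+2\kappa(L_2)$. In particular:
\begin{enumerate}[i)]
\item $\alpha\le8N-3$ in all cases;
\item $\alpha\le5+4\sqrt d$ if neither graph has a walk with more than $d$ edges;
\item $\alpha\le5+\sqrt{8\ln N}$ if both graphs are undirected;
\item $\alpha\le5+16\Lambda^2$ if both are bidirectional strings with parameter $\Lambda$.
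\end{enumerate}
\end{theorem}
\begin{proof}
Rescaling the variable of integration gives
\[
G_B(t)=\frac{\dd}{\dd t}\Big(t\int_0^1E_1((1-\theta)t)\,B\,E_2(\theta t)\,\dd\theta\Big).
\]
For every $\theta\geq0$, the matrix $t\frac{\dd}{\dd t}E_k(\theta t)=-\theta tL_kE_k(\theta t)$ has norm at most $\kappa(L_k)$. The product rule therefore yields
\begin{equation}\label{eq:GB}
\|G_B(t)\|\le\|B\|\big(1+\kappa(L_1)+\kappa(L_2)\big).
\end{equation}
Now take $B=I$ and apply Lemmas~\ref{lem:red} and~\ref{lem:kappa}.
\end{proof}

The orders in i)--iii) are optimal, by the case $p_1=p_2=1$, $\eps=0$ of the next theorem.

\subsection{Vehicle-dependent gains}
Now let $L_k=P_kL$ with $P_k=\diag(p_{k,1},\dots,p_{k,N})$, so that each vehicle has its own two gains. Fix nominal gains $p_1,p_2>0$ and one of the three classes in Table~\ref{tab:rates}. For $0\le\eps\le1/2$, let $\alpha^*(N,\eps)$ be the supremum of $\alpha$ over all graphs on $N$ nodes in the class and all gains with
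\[
|p_{k,i}-p_k|\le\eps p_k,\qquad k=1,2,\quad i=1,\dots,N .
\]

\begin{theorem}\label{thm:tol}
For each class in Table~\ref{tab:rates},
\[
\alpha^*(N,\eps)\asymp\begin{cases}\Gamma_N,&p_1=p_2,\\ 1+\eps\,\Gamma_N,&p_1\ne p_2.\end{cases}
\]
The implied constants depend only on $p_1$ and $p_2$, with one exception: for the class of all directed graphs and irrational $p_2/p_1$, the constant in the lower bound may also depend on $\eps$. The lower bounds are attained on the graphs named in the table.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:red} it suffices to estimate $g$. By Lemma~\ref{lem:kappa}, $\kappa(L_k)=O(\Gamma_N)$, so \eqref{eq:GB} gives the upper bound for $p_1=p_2$.

Otherwise put $r=p_2/p_1\neq1$ and $\Delta=rP_1P_2^{-1}-I$. Then $\|\Delta\|\le4\eps$ and $rL_1=L_2+\Delta L_2$. Multiply this identity by $E_1(t-\tau)$ on the left and by $E_2(\tau)$ on the right, and integrate. By \eqref{eq:two}, $r(E_2-G)=(E_1-G)+(E_1\Delta-G_\Delta)$, that is,
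\begin{equation}\label{eq:pert}
(1-r)G=E_1-rE_2+E_1\Delta-G_\Delta .
\end{equation}
Hence \eqref{eq:GB} gives
\[
g\le\frac{1+r+4\eps\big(2+\kappa(L_1)+\kappa(L_2)\big)}{|1-r|}=O(1+\eps\Gamma_N).
\]
The lower bounds are proved in Appendix~\ref{app:lower}.
\end{proof}

The gains that attain the lower bounds oscillate slowly along the graph, and thereby put the two subsystems in resonance. If such oscillation is excluded, the bound is again independent of $N$.

\begin{theorem}\label{thm:bv}
Let $L_k=P_kL$ with $p_{1,i}\ne p_{2,i}$ for all $i$. Put $k_i=p_{1,i}/(p_{1,i}-p_{2,i})$, and let $V$ be the supremum of $\sum_l|k_{i_l}-k_{i_{l+1}}|$ over all walks. Then
\[
g\le\max_i|k_i|+\max_i|1-k_i|+V .
\]
Thus a family of formations has scalable performance if $\|P_1\|$, $\|P_1^{-1}\|$, $\max_i|k_i|$ and $V$ are bounded.
\end{theorem}
\begin{proof}
Assume $V<\infty$ and let $K=\diag(k_i)$. Since $K(L_1-L_2)=L_1$, we have $L_1K-KL_2=L_1+R$ with $R=L_1K-KL_1$. Integrating the derivative of $\tau\mapsto E_1(t-\tau)KE_2(\tau)$ and using \eqref{eq:two}, we find
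\[
G=(I-K)E_2+E_1K+\int_0^tE_1(t-\tau)RE_2(\tau)\,\dd\tau .
\]
Let $v_i\in[0,V]$ be the supremum of the variation of $k$ over walks that start at $i$. If $w_{ij}>0$, then $v_i\ge|k_i-k_j|+v_j$. Therefore
\[
\sum_j|R_{ij}|=p_{1,i}\sum_jw_{ij}|k_i-k_j|\le[L_1v]_i .
\]
So the absolute row sums of the integral are at most the entries of $\int_0^tE_1(\tau)L_1v\,\dd\tau=v-E_1(t)v\le V\one$. The last assertion follows from Lemma~\ref{lem:red}.
\end{proof}

For common gains, $V=0$ and the bound on $g$ is $(p_1+p_2)/|p_1-p_2|$, as in \cite{HT2024}.

\subsection{Integrators of higher order}
Write $\partial=\dd/\dd t$. The serial consensus system of order $n$ is $(\partial+L_n)\cdots(\partial+L_1)x=0$ \cite{HT2023}. We measure its errors by
\[
z_k=\partial^{\,n-k}(\partial+L_{k-1})\cdots(\partial+L_1)x,\qquad k=1,\dots,n,
\]
and define the transient gain as before, with $z=(z_1,\dots,z_n)$. If $L_k=p_kL$, then $z$ and $(x^{(n-1)},Lx^{(n-2)},\dots,L^{n-1}x)$ are related by an invertible triangular transformation that depends only on the gains.

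\begin{theorem}\label{thm:high}
For arbitrary Laplacians $L_1,\dots,L_n$, the transient gain is at most $C_nN^{n-1}$, where $C_n$ depends only on $n$. If $L_k=p_kL$ with $p_k>0$, and the largest multiplicity among the gains is $m$, then the supremum of the transient gain over all $L$ is $\asymp N^{m-1}$, with constants depending only on the gains.
\end{theorem}
\begin{proof}
With $z_{n+1}=0$ we have $\dot z_k=-L_kz_k+\dot z_{k+1}$. Taking Laplace transforms and writing $*$ for convolution gives
\[
z_k(t)=\sum_{j=k}^n\partial^{\,j-k}(E_k*\cdots*E_j)(t)\,\big(z_j(0)-z_{j+1}(0)\big).
\]
The convolution equals $t^{j-k}$ times the integral of $E_k(\theta_kt)\cdots E_j(\theta_jt)$ over the simplex $\theta_i\geq0$, $\sum_i\theta_i=1$. For every Laplacian $L$ and $l\geq1$,
\begin{equation}\label{eq:power}
\|(tL)^le^{-Lt}\|=\|(tLe^{-Lt/l})^l\|\le(l\kappa(L))^l\le(2lN)^l .
\end{equation}
The first claim now follows from Leibniz's rule.

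If $L_k=p_kL$, then $\dot z=-(T\otimes L)z$, where $T_{kj}=p_j$ for $j\ge k$ and $T_{kj}=0$ otherwise. An eigenvector $\zeta$ of $T$ with eigenvalue $p$ satisfies $p\zeta_{k+1}=(p-p_k)\zeta_k$, so it is determined by $\zeta_1$. Hence the largest Jordan block of $T$ has size $m$. The blocks of $e^{-(T\otimes L)t}$ are therefore fixed linear combinations of the matrices $(tL)^le^{-p_kLt}$ with $l<m$, and \eqref{eq:power} gives the upper bound.

For the lower bound, take the directed cycle and the eigenpair $\lambda,\phi$ of \eqref{eq:angle}. Since $\lambda\ne0$, every initial value $z(0)=\zeta\otimes\phi$ is feasible, and it evolves to $(e^{-\lambda Tt}\zeta)\otimes\phi$. If $p$ has multiplicity $m$, the corner entry of its Jordan block shows that $\|e^{-\lambda Tt}\|\ge c|\lambda t|^{m-1}e^{-pt\re\lambda}$, with $c>0$ depending only on $T$. Take $t=1/\re\lambda$.
\end{proof}

The case $m=1$ is the scalable performance established in \cite{HT2024b}. The case $m=n$ shows that the exponent $n-1$ is optimal.

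\section{Implementation}\label{sec:impl}
Vehicle-dependent gains need no signaling beyond the message passing of \cite{HT2024}. Vehicle $i$ sends the scalar $p_{1,i}[Lx]_i$ to its followers, who use it to form $L_2L_1x$.

What the gains do require is accuracy. On a directed string with distinct nominal gains, Theorem~\ref{thm:tol} shows that a tolerance $\eps=O(1/\sqrt N)$ is necessary and sufficient for scalable performance in the worst case. If this cannot be met, there are two alternatives. One is to keep the ratio $p_{2,i}/p_{1,i}$ away from $1$ and monotone, or piecewise monotone with a bounded number of pieces, and apply Theorem~\ref{thm:bv}. The other is to use bidirectional strings. By Theorem~\ref{thm:any}, these have scalable performance for all gains in any fixed positive range, although they converge more slowly.

\section{Examples}\label{sec:examples}
\subsection{Nearly equal gains}
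\begin{example}
Let $N=10$, $p_1=1$ and $p_2=0.99$. The bound \eqref{eq:old} is $399$, while Theorem~\ref{thm:prop} gives $\alpha\le1+398(1-0.99^9)<35.5$ on every graph. For $p_1=p_2=1$ the bound \eqref{eq:old} is unavailable, and Theorem~\ref{thm:prop} gives $\alpha\le4N-3=37$.
\end{example}

\subsection{The order of the vehicles}
\begin{example}
Take the directed string with $p_1=2$ and $p_2=1/2$, the gains simulated in \cite{HT2024}. Then $\alpha\le3$ for all $N$. Keep $P_1=2I$, but let
\[
p_{2,j}=\frac12\Big(1+\frac3{16}\cos\frac{3j}{2\sqrt N}\Big)^{-1}.
\]
This is the construction of Appendix~\ref{app:lower} with $\eps=1/2$, so $\alpha\asymp\sqrt N$. Now arrange the same vehicles so that $p_{2,j}$ is increasing. All these gains lie in $[1/4,3/4]$, so $k_j\in[8/7,8/5]$ and $V\le16/35$. Theorem~\ref{thm:bv} gives $g\le93/35$, and Lemma~\ref{lem:red} gives $\alpha<17$ for all $N$. Sorting the vehicles thus restores scalable performance.
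\end{example}

\section{Conclusions and directions for future work}\label{sec:concl}
We have determined the order of the worst-case transient of serial consensus without assuming that the Laplacians are proportional or distinct. The transient never grows faster than linearly in the number of vehicles. On each class in Table~\ref{tab:rates}, however, a bound independent of $N$ is destroyed by an arbitrarily small fixed tolerance in the gains. Such a bound holds robustly on bidirectional strings.

Three questions are left open. First, our results for finite $N$ are sharp only up to constant factors, and we do not know whether the directed cycle is exactly extremal. Second, for general directed graphs and irrational $p_2/p_1$, we have the order in $N$ for each fixed $\eps>0$, but not the joint dependence on $\eps$ and $N$. Third, if each edge weight is perturbed separately, Theorem~\ref{thm:any} still applies, but we have no bound that improves as the perturbation shrinks.

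\appendices
\section{Proof of Lemma~\ref{lem:kappa}}\label{app:kappa}
i) By \eqref{eq:steep}, $-tLe^{-Lt}\le(N-1)e^{-Lt}$ entrywise. The positive entries in any row of the left side thus sum to at most $N-1$. Each of its rows sums to zero, so its norm is at most $2(N-1)$.

For the other parts, fix $t>0$, a node $a$ and a real vector $u$ with $\|u\|\le1$. We must bound $t|\zeta|$, where $\zeta=[Le^{-Lt}u]_a$. For $0\le\tau\le t$, let $\mu(\tau)^T$ be row $a$ of $e^{-L\tau}$ and let $f(\tau)=e^{-L(t-\tau)}u$. Then, for every $\tau$,
\[
\zeta=\sum_{i,j}\mu_iw_{ij}(f_i-f_j),\qquad
q(\tau):=\sum_{i,j}\mu_iw_{ij}(f_i-f_j)^2=\frac{\dd}{\dd\tau}\sum_i\mu_if_i^2 .
\]
In particular $\int_0^tq\,\dd\tau\le1$.

ii) By the Cauchy--Schwarz inequality, $\zeta^2\le q\sum_i\mu_iL_{ii}$. Let $b_i\le d$ be the number of edges in a longest walk from $i$. Then $L_{ii}\le[Lb]_i$, and so
\[
\int_0^t\sum_i\mu_iL_{ii}\,\dd\tau\le\int_0^t\mu^TLb\,\dd\tau=b_a-\mu(t)^Tb\le d .
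\]
Integrating $|\zeta|$ over $[0,t]$ and using Cauchy--Schwarz again gives $t|\zeta|\le\sqrt d$.

iii) Let $\tilde w_{ij}=\tilde w_{ji}$ be the weights of $\tilde L$. Put $\rho_i=1/P_{ii}$, $m_i=\mu_i/\rho_i$ and $H(\tau)=\sum_i\mu_i\ln m_i$. We may restrict all sums to the component of $a$, where $\mu_i>0$ for $\tau>0$. Symmetrizing,
\[
\zeta=\tfrac12\sum_{i,j}\tilde w_{ij}(m_i-m_j)(f_i-f_j),\qquad
q=\tfrac12\sum_{i,j}\tilde w_{ij}(m_i+m_j)(f_i-f_j)^2,
\]
\[
-\dot H=\tfrac12\sum_{i,j}\tilde w_{ij}(m_i-m_j)(\ln m_i-\ln m_j).
\]
The logarithmic mean is at most the arithmetic mean, so $(m_i-m_j)^2\le\frac12(m_i+m_j)(m_i-m_j)(\ln m_i-\ln m_j)$. By Cauchy--Schwarz, $\zeta^2\le-\dot Hq/2$. Integrating $|\zeta|$ over $[t_0,t]$ gives
\begin{equation}\label{eq:ent}
(t-t_0)^2\zeta^2\le\tfrac12\big(H(t_0)-H(t)\big).
\end{equation}
Finally $H(0)=-\ln\rho_a$, and $H(t)\ge-\ln\sum_i\rho_i$ by Jensen's inequality. Take $t_0=0$.

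iv) For $t\le1$ we use $\|L\|\le4\Lambda^2$. Let $t\ge1$, $s=t/2$ and $R=\min\{N,\lceil\sqrt t\rceil\}$, so that $R^2\le8s$. We will apply \eqref{eq:ent} with $t_0=s$.

To bound $H(s)$ from above, let $A$ be the maximum of $m_j(s)$ over all $j$ and all starting nodes $a$. The matrix $L$ is self-adjoint and positive semidefinite for the inner product with weights $\rho$. Also $m(\tau)=e^{-L\tau}m(0)$ and $\|m(s/2)\|_\rho^2=m_a(s)\le A$. The spectral theorem gives
\[
\sum_j\tilde w_{j,j+1}\big(m_j(s)-m_{j+1}(s)\big)^2=\langle m(s/2),Le^{-Ls}m(s/2)\rangle_\rho\le A/s .
\]
Among any $R$ consecutive nodes there is one with $m_j(s)\le\Lambda/R$. Therefore
\[
A\le\frac\Lambda R+\sqrt{\frac{\Lambda RA}{s}}\le\frac\Lambda R+\frac A2+\frac{\Lambda R}{2s}.
\]
It follows that $A\le10\Lambda/R$, and $H(s)\le\ln(10\Lambda/R)$.

To bound $H(t)$ from below, define $h$ by $h_a=0$ and $h_{j+1}-h_j=1/\tilde w_{j,j+1}$. Then $[Lh]_j=0$ at the interior nodes, and $h_j[Lh]_j\ge0$ at the two ends. Hence
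\[
\frac{\dd}{\dd\tau}\sum_j\mu_jh_j^2=\sum_j\mu_j\Big(\sum_lw_{jl}(h_j-h_l)^2-2h_j[Lh]_j\Big)\le2\Lambda^2 .
\]
By Jensen's inequality and $|h_j|\ge|j-a|/\Lambda$,
\[
H(t)\ge-\frac1t\sum_j\mu_j(t)h_j^2-\ln\sum_j\rho_je^{-h_j^2/t}\ge-2\Lambda^2-\ln(3\Lambda^2R).
\]
Now \eqref{eq:ent} yields $t^2\zeta^2\le4\Lambda^2+2\ln(30\Lambda^3)\le16\Lambda^4$.\hfill$\square$

\section{Proof of the lower bounds in Theorem~\ref{thm:tol}}\label{app:lower}
We first show that a common approximate imaginary eigenvalue of $L_1$ and $L_2$ forces a large transient. This adapts the usual pseudospectral lower bound \cite{TE2005} to a product of two resolvents.

\begin{lemma}\label{lem:res}
Let $\omega,\eta>0$ and $\|B\|\le1$. Let $\phi,\psi$ be complex vectors with $\|\phi\|\le1$, $\|\psi\|_1\le1$ and
\[
\|L_2\phi-\ii\omega\phi\|\le\eta,\qquad\|L_1^T\psi-\ii\omega\psi\|_1\le\eta,\qquad\gamma:=|\psi^TB\phi|>0 .
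\]
Then $\sup_t\|G_B(t)\|\ge\omega\gamma^2/(8\eta)$.
\end{lemma}
\begin{proof}
Put $\sigma=4\eta/\gamma$ and $s=\sigma-\ii\omega$. Since $\|E_k\|=1$, we have $\|(sI+L_k)^{-1}\|\le1/\sigma$. Define $\phi'=\sigma(sI+L_2)^{-1}\phi$ and $\psi'=\sigma(sI+L_1^T)^{-1}\psi$. Then $\|\phi'\|\le1$, $\|\phi'-\phi\|\le\eta/\sigma$ and $\|\psi'-\psi\|_1\le\eta/\sigma$. Hence $|\psi'^TB\phi'|\ge\gamma-2\eta/\sigma=\gamma/2$.

The Laplace transform of $G_B$ is $s(sI+L_1)^{-1}B(sI+L_2)^{-1}$, and its norm is at most $\sup_t\|G_B\|/\sigma$. Evaluating it between $\psi^T$ and $\phi$ gives $\sup_t\|G_B\|\ge|s|\gamma/(2\sigma)\geq\omega\gamma^2/(8\eta)$.
\end{proof}

\subsection{The graphs}
On the nodes $j=1,\dots,M$ consider
\[
[Lz]_j=(1+b)(z_j-z_{j-1})+b(z_j-z_{j+1}),\qquad b\in\{0,1\}.
\]
In the \emph{cyclic case}, $b=0$ and indices are taken modulo $M$. We assume for now that $p_2/p_1$ is rational, and fix $\omega_0>0$ with $\omega_0/p_1,\omega_0/p_2\in2\pi\mathbb Z$. We put $\ell=M$, $\omega=\omega_0/\ell$ and $\chi_j=1$.

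In the \emph{path case}, the differences that involve $z_0$ or $z_{M+1}$ are omitted. We put $\ell=\sqrt M$, $\omega=1/\ell$ and $\chi_j=\sin(\pi j/M)$.

For $b=0$ and $M=N$, these two graphs are the directed cycle and the directed string. For $b=1$, the path case describes the complete binary tree with unit weights and $M$ levels, acting on vectors that are constant on each level (the leaves form level $1$). If the gains depend only on the level, these vectors form an invariant subspace. So $g$ for the tree is at least $g$ for the path. We take $M=\lfloor\log_2(N+1)\rfloor$ and attach any remaining nodes as leaves with small weights. Since $G(t)$ is continuous in the weights, this reduces $g$ by an arbitrarily small amount at most. In all three cases $\ell\asymp\Gamma_N$.

\subsection{The gains and the resonance}
Below, $c>0$ and the constants in $O(\cdot)$ depend only on $p_1$ and $p_2$. Set
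\[
\nu=\omega\Big(\frac1{p_2}-\frac1{p_1}\Big),\qquad
\delta=\frac\eps2\min\Big\{1,\frac{|p_1-p_2|}{p_1}\Big\},\qquad
P_1=p_1I,\qquad p_{2,j}=\frac{p_2}{1+\delta\cos\nu j}.
\]
These gains are within the tolerance, because $\delta\le\eps/2$. Let $B=\diag(\cos\nu j)$ and
\[
\vartheta(x)=\frac\omega{p_2}\int_0^x(1+\delta\cos\nu u)\,\dd u,\qquad
\phi_j=\chi_je^{\ii\vartheta(j)},\qquad\psi_j=\frac{\chi_j}{M}e^{-\ii\omega j/p_1}.
\]
In the cyclic case, the gains and both vectors are $M$-periodic, by the choice of $\omega_0$.

We have $\vartheta'(j)=\omega/p_{2,j}$, $\vartheta'=O(\ell^{-1})$, $\vartheta''=O(\ell^{-2})$ and $\chi_{j+1}-\chi_j=O(\ell^{-2})$. Away from the ends, $[L^Tz]_j=(1+b)(z_j-z_{j+1})+b(z_j-z_{j-1})$. Taylor expansion therefore gives
\[
[L\phi]_j=\frac{\ii\omega}{p_{2,j}}\phi_j+O(\ell^{-2}),\qquad
[L^T\psi]_j=\frac{\ii\omega}{p_1}\psi_j+O(\ell^{-2}/M).
\]
These estimates also hold at the ends of the path, since $\chi=O(1/M)=O(\ell^{-2})$ there and at the adjacent nodes. So the residuals in Lemma~\ref{lem:res} satisfy $\eta=O(\ell^{-2})$.

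It remains to bound $\gamma$. We have
\[
\psi^TB\phi=\frac1M\sum_j\chi_j^2\cos(\nu j)\,e^{\ii\nu j+\ii\beta\sin\nu j},
\]
where $\beta=\delta p_1/(p_1-p_2)$ if $p_1\ne p_2$, and $\beta=0$ otherwise. Since $|\beta|\le1/4$,
\[
\re\psi^TB\phi\ge\frac1M\sum_j\chi_j^2\Big(\cos^2\nu j-\frac14\Big)=\frac1{4M}\sum_j\chi_j^2+\frac1{2M}\sum_j\chi_j^2\cos2\nu j .
\]
The first term on the right is at least $1/8$. The second is positive if $\nu=0$. If $\nu\ne0$, it vanishes for large $M$ in the cyclic case, and in the path case it is $O(1/(M|\nu|))=O(M^{-1/2})$ by summation by parts. Thus $\gamma\ge1/10$ for all $M\ge M_0(p_1,p_2)$, and Lemma~\ref{lem:res} gives
\[
\sup_t\|G_B(t)\|\ge c\,\ell .
\]

\subsection{Conclusion}
If $p_1=p_2$, then $B=I$ and $g\ge c\ell$. If $p_1\ne p_2$, the matrix $\Delta$ in \eqref{eq:pert} equals $\delta B$, and so
\[
|1-r|\,g\ge c\,\delta\ell-2-r .
\]
Combining this with $g\ge1$, which also covers $M<M_0$, we obtain the stated lower bounds.

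Finally, suppose that $p_2/p_1$ is irrational in the cyclic case. For $\eps=0$ the bound $g\geq1$ suffices. For $\eps>0$, choose $p_2'\ne p_1$ with $p_2'/p_1$ rational and $|p_2'-p_2|\le\eps p_2/3$. Apply the construction to $p_1,p_2'$ with tolerance $\eps/3$. The resulting gains are within the original tolerance, and $g\geq c'N$ with $c'>0$ depending on $p_1$, $p_2$ and $\eps$.\hfill$\square$

\end{document}
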